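\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TSG}{TSG}
\DeclareMathOperator{\lk}{lk}
\newcommand{\D}{\mathcal{D}}

\title{Topological symmetry groups of every connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be any finite connected graph. We give a necessary and sufficient condition for a subgroup of $\Aut(\gamma)$ to equal the topological symmetry group, or the orientation preserving topological symmetry group, of some embedding of $\gamma$ in $S^3$. The condition can be checked in finitely many steps. Hence there is an algorithm that lists all realizable and all positively realizable groups of a given connected graph.
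\end{abstract}

\maketitle

\section{Introduction}

Symmetries of spatial graphs serve as a model for those of non-rigid molecules \cite{Simon}, and they generalize the symmetries of knots. The basic problem is to say which groups of automorphisms of a given graph occur as the symmetries of an embedding. Throughout, $\gamma$ is a finite connected graph with at least one edge and no loops, and we work in the PL category.

\begin{definition}
For an embedding $\Gamma$ of $\gamma$ in $S^3$, let $\TSG(\Gamma)$ be the group of automorphisms of $\gamma$ induced by homeomorphisms of $(S^3,\Gamma)$, and let $\TSG_+(\Gamma)$ be the subgroup induced by the orientation preserving ones. Subgroups of $\Aut(\gamma)$ of these two forms are called \emph{realizable} and \emph{positively realizable}.
\end{definition}

Such groups have been classified one family at a time, for instance for complete graphs \cite{FMNY}, M\"obius ladders \cite{FL}, the Petersen family \cite{CFH,EFM}, and all but two of the generalized Petersen graphs \cite{AFH}. This work rests on two results about $3$-connected graphs. Flapan, Naimi, Pommersheim and Tamvakis \cite{FNPT}, extending \cite{Flapan}, showed that $\TSG_+(\Gamma)$ is induced by isometries after a re-embedding. The Subgroup Theorem of Flapan, Mellor and Naimi \cite{FMN} then removes unwanted symmetries by means of local knots. Both results fail for general graphs. The planar embedding of $K_{2,n}$ has $S_n$ among its symmetries, and no embedding of a triangle avoids a symmetry of order $3$.

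In this paper we solve the problem for every connected graph. We treat both kinds of realizability at once by recording orientations. A \emph{dart} is an end of an edge. Auxiliary graphs may have loops and multiple edges, and isomorphisms are understood to act on darts.

\begin{definition}
Let $\Aut^\pm(X)=\Aut(X)\times\{\pm1\}$. We identify two embeddings of $X$ if they differ by an orientation preserving homeomorphism of $S^3$ that respects all vertices and darts. A \emph{signed isomorphism} $(\sigma,\varepsilon)$ acts on embeddings by relabeling with $\sigma$ and, if $\varepsilon=-1$, taking the mirror image. We write $\Sym(\Gamma)$ for the stabilizer of $\Gamma$ in $\Aut^\pm(X)$.
\end{definition}

Thus $\TSG(\Gamma)$ is the projection of $\Sym(\Gamma)$ to $\Aut(\gamma)$, and $\TSG_+(\Gamma)$ is its subgroup of elements of sign $+1$.

\begin{theorem}\label{algorithm}
There is an algorithm which, given a finite connected graph $\gamma$, lists the subgroups of $\Aut^\pm(\gamma)$ that equal $\Sym(\Gamma)$ for some embedding $\Gamma$. In particular, it lists the realizable and the positively realizable groups of $\gamma$.
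\end{theorem}

This follows from an explicit criterion, Theorem~\ref{main}. Roughly, a group $G$ occurs exactly when $\gamma$ can be cut into pieces on which $G$ acts in one of four ways, and $G$ contains every automorphism that those pieces cannot tell apart from an element of $G$.

The necessity of the criterion builds on the method of \cite{Flapan,FNPT,FY}, and on the related work of Budney \cite{Budney} and Livingston \cite{Liv} on links. The main new step is in the converse, where we must destroy all symmetries outside $G$. For this we make a symmetric graph hyperbolic by drilling out a link. This is in the spirit of Myers \cite{Myers}, but our link has to be both trivial and invariant under a group that may contain reflections.

We now fix notation and list the results we use. A neighborhood $N(\Gamma)$ is a union of balls $N(v)$ and tubes $N(e)$. The \emph{exterior} of $\Gamma$ is the pair $(M,P)$, where $M=\mathrm{cl}(S^3-N(\Gamma))$ and $P$ is the union of the annuli $P_e=M\cap N(e)$. If a link is removed as well, its boundary tori are included in $P$. We write $F=\mathrm{cl}(\partial M-P)$. It has one planar component for each vertex.

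A partition of the edges of $\gamma$ into connected subgraphs, called \emph{parts}, is \emph{tree-like} if the incidence graph between the parts and the vertices of $\gamma$ is a tree. Embeddings of the parts then have a well-defined \emph{vertex sum}. A \emph{cut sphere} meets an embedded graph in a single vertex and has edges on both sides. One exists if and only if $F$ is compressible.

\begin{theorem}[Vertex Sum and Recognition Theorems \cite{FMQS}]\label{vertexsum}
Each embedding of $\gamma$ is, for exactly one tree-like partition, the vertex sum of embeddings that have no cut sphere. Moreover, there is an algorithm that decides whether two embeddings of a graph are the same.
\end{theorem}

\begin{theorem}[Linearization Theorem \cite{DL,Lange}]\label{linear}
Every finite group action on $S^3$ is conjugate to an orthogonal action. By doubling, the same holds for the $3$-ball.
\end{theorem}

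\begin{theorem}[Equivariant Loop Theorem \cite{MY}]\label{loop}
If a finite group acts on a compact $3$-manifold and preserves a compressible subsurface of the boundary, then that subsurface has a compressing disk whose translates are pairwise equal or disjoint.
\end{theorem}

A pair $(Q,P')$ is \emph{hyperbolic} if $Q-P'$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. It is \emph{Seifert fibered} if $Q$ has a Seifert fibration in which $P'$ is a union of fibers. It is \emph{$I$-fibered} if $Q$ is an $I$-bundle over a surface and $P'$ is the part over the boundary.

\begin{theorem}[Characteristic Decomposition \cite{JS,Jo,BS,Th}]\label{JSJ}
Let $(M,P)$ be an exterior with $M$ irreducible and with $P$ and $F$ incompressible. Up to isotopy, there is a unique family $\tau$ of disjoint incompressible tori and annuli, with boundaries in $F$, such that:
\begin{enumerate}
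\item each piece $(Q,Q\cap(P\cup\tau))$ is hyperbolic, Seifert fibered or $I$-fibered;
\item no member of $\tau$ is parallel to another member, to a component of $P$, or into $F$;
\item adjacent pieces do not admit fibrations that agree along the member of $\tau$ between them.
\end{enumerate}
If a finite group acts on $(M,P)$, then $\tau$ can be chosen invariant \cite{MS}.
\end{theorem}

As in \cite{FNPT}, we use that a hyperbolic piece has finitely many isometries and that each of its homeomorphisms is isotopic to exactly one of them.

\begin{lemma}[Re-embedding Lemma \cite{Budney}]\label{reembed}
Let $C_1,\dots,C_n$ be disjoint exteriors of non-trivial knots in $S^3$. Replace each $C_i$ by a solid torus whose meridian is the longitude of $C_i$. The result is $S^3$, and the cores of the solid tori form an unlink. Conversely, replacing neighborhoods of the components of an unlink by knot exteriors, with meridians and longitudes interchanged, gives $S^3$.
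\end{lemma}

\section{Decompositions and models}\label{models}

The next definition resembles the decomposition of a $2$-connected graph into $3$-connected pieces \cite{CE}. The main difference is that we may also glue along loops.

\begin{definition}
A \emph{splitting} of a connected graph $B$ consists of a finite tree and a connected graph $X_t$, called a \emph{torso}, for each node $t$. Each edge $tt'$ of the tree pairs an edge of $X_t$ with an edge of $X_{t'}$ and matches their darts. No edge is paired twice. The paired edges are \emph{virtual} and the others are \emph{real}. We require the following.
\begin{enumerate}
\item[(S1)] Each torso is a \emph{cycle} of length at least $1$, or a \emph{branch torso}, meaning that all its valences are at least $3$. Each edge of the tree joins a cycle to a branch torso, and every edge of a branch torso is virtual.
\item[(S2)] Take all vertices of all torsos, and for each matched pair of darts join the two vertices that carry them. The result is a forest.
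\item[(S3)] Deleting the virtual edges, and identifying the vertices in each component of this forest, gives $B$.
\end{enumerate}
A \emph{decomposition} $\D$ of $\gamma$ is a tree-like partition together with a splitting of each part that has more than one edge.
\end{definition}

For example, $K_{2,n}$ with $n\geq3$ splits into $n$ triangles and one \emph{dipole}, that is, two vertices joined by at least three edges. Attaching a cycle of length $2$ with one real edge just makes a virtual edge real. Attaching a cycle of length $1$ contracts a virtual edge.

\begin{lemma}\label{finite}
The total size of a decomposition of $\gamma$ is bounded by a computable function of $\gamma$. An automorphism of a decomposition is determined by its effect on $\gamma$.
\end{lemma}

\begin{proof}
A component of the forest in (S2) corresponds to a vertex $v$ of a part $B$. Add to it a pendant edge for each real dart. We get a tree whose leaves are the darts of $B$ at $v$, and in which no two vertices of valence $2$ are adjacent. The size of such a tree is bounded in terms of its number of leaves, and its automorphisms are determined on the leaves. Every vertex and dart of every torso is recorded in one of these trees.
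\end{proof}

So the signed automorphisms of $\D$ form a subgroup $\Aut^\pm(\D)$ of $\Aut^\pm(\gamma)$. For $G\leq\Aut^\pm(\D)$, let $G_t\leq\Aut^\pm(X_t)$ be the group induced by the stabilizer of $t$.

\begin{definition}
A group $H\leq\Aut^\pm(X)$ is \emph{linear} if there are a homomorphism $\rho\colon H\to\mathrm{O}(4)$ and an embedding of $X$ such that each $\rho(\sigma,\varepsilon)$ has determinant $\varepsilon$ and induces $\sigma$ on the embedded graph. We then say that $H$ \emph{acts linearly} on this embedding. An edge of $X$ is \emph{axial} for $H$ if its darts are fixed by a non-trivial element of $H$ of sign $+1$.
\end{definition}

In a linear action, the axial edges are the ones that lie on axes of rotation.

\begin{definition}
A \emph{model} for $G\leq\Aut^\pm(\gamma)$ is a decomposition $\D$ with $G\leq\Aut^\pm(\D)$, in which each branch torso $X_t$ is assigned one of three types.
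\begin{itemize}
\item \emph{Flexible:} $X_t$ is a dipole.
\item \emph{Generic:} $G_t$ is linear, and some edge of $X_t$ is not axial for $G_t$.
\item \emph{Axial:} every edge of $X_t$ is axial for $G_t$. In this case the model also specifies an embedding $\Lambda_t$ of $X_t$, with hyperbolic exterior, on which $G_t$ acts linearly.
\end{itemize}
The types and the embeddings $\Lambda_t$ must be chosen $G$-equivariantly.
\end{definition}

Note that $\Lambda_t$ is a union of arcs of the rotation axes of $G_t$, so there are only finitely many choices for it.

Two elements of $\Aut^\pm(\D)$ \emph{agree on} $t$ if they have the same sign and the same restriction to $X_t$. If $X_t$ is a cycle, they \emph{agree up to rotation} on $t$ if they have the same sign and their restrictions differ by a rotation of $X_t$.

\begin{definition}
A model for $G$ is \emph{closed} if $G$ contains every type preserving $g\in\Aut^\pm(\D)$ with the following properties.
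\begin{enumerate}
\item[(C1)] On each cycle, $g$ agrees up to rotation with some element of $G$.
\item[(C2)] On each generic torso, $g$ agrees with some element of $G$.
\item[(C3)] For each axial torso $t$, we have $g\Lambda_t=\Lambda_{gt}$.
\end{enumerate}
The element of $G$ may vary from torso to torso.
\end{definition}

\begin{theorem}[Realization Theorem]\label{main}
A subgroup $G\leq\Aut^\pm(\gamma)$ equals $\Sym(\Gamma)$ for some embedding $\Gamma$ of $\gamma$ if and only if $G$ has a closed model.
\end{theorem}

The proof occupies the next four sections.

\section{The canonical decomposition of an embedding}

An embedding is determined by its oriented exterior, labeled by vertices and darts. Indeed, we recover it by \emph{filling}: attach a $2$-handle along each annulus of $P$, and cap the resulting spheres with balls. Filling produces a closed manifold whenever $P$ consists of annuli and the components of $F$ are planar.

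\begin{lemma}\label{cut}
Suppose that $P$ consists of annuli and that the components of $F$ are planar. Let an annulus $A$ with $\partial A\subset F$ separate $(M,P)$ into $(M_1,P_1\cup A)$ and $(M_2,P_2\cup A)$. Then the filling of $M$ is the connected sum of the fillings of $M_1$ and $M_2$.
\end{lemma}

\begin{proof}
By planarity, on one side, say $M_2$, the two circles of $\partial A$ lie on different components of $F\cap M_2$. In the filling of $M_2$, the $2$-handle along $A$ and the two adjacent balls therefore form a single ball. Remove it. What remains is bounded by $A$ and two disks. Substituting this for the $2$-handle along $A$ in the filling of $M_1$ gives the filling of $M$.
\end{proof}

Suppose we are given a decomposition $\D$ and an embedding $\Gamma_t$ of each torso. Glue the exteriors along the annuli of paired edges, matching darts and reversing boundary orientations. These gluing maps are unique up to isotopy. By (S2), the components of $F$ remain planar, so by Lemma~\ref{cut} we obtain an embedding in $S^3$ of each part. A part with one edge has only one embedding. We call the vertex sum of the parts the \emph{sum} of the $\Gamma_t$. This construction commutes with signed isomorphisms.

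\begin{definition}
An embedding of a connected graph is \emph{prime} if its exterior $M$ is the union of a hyperbolic piece $Q\supset\partial M$ and some exteriors of non-trivial knots, possibly none, attached along the torus cusps of $Q$. These knot exteriors are its \emph{companions}.
\end{definition}

A graph with a prime embedding has all valences at least $3$, since totally geodesic boundary components have negative Euler characteristic. The \emph{planar} embedding of a dipole has exterior $S\times I$, where $S$ is a planar surface. It is preserved by every signed isomorphism.

\begin{proposition}\label{canonical}
Every embedding $\Gamma$ of $\gamma$ has a canonical expression as the sum of embeddings $\Gamma_t$ over a decomposition $\D$, in which each branch torso is either a planar dipole or prime. For this expression,
\begin{equation}\label{formula}
\Sym(\Gamma)=\{g\in\Aut^\pm(\D)\mid g\Gamma_t=\Gamma_{gt}\text{ for all }t\}.
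\end{equation}
Conversely, a sum in which every branch torso is a planar dipole or prime, and every cycle is a non-trivial knot, is canonical.
\end{proposition}

\begin{proof}
Take the partition given by Theorem~\ref{vertexsum}, and consider a part with more than one edge. Its exterior is irreducible because the part is connected. It has no cut sphere, so $F$ is incompressible and no vertex has valence $1$. Hence $P$ is incompressible too.

Let $\tau$ be given by Theorem~\ref{JSJ}, and cut $M$ along the annuli of $\tau$ only. Each annulus separates, since it can be capped off to a sphere in $S^3$. So the resulting manifolds $M_t$ are indexed by the nodes of a tree, and each has connected boundary. By Lemma~\ref{cut}, $M_t$ is the exterior of an embedding $\Gamma_t$ of a connected graph $X_t$ in $S^3$. Condition (S3) is clear, and (S2) holds because $F$ is planar.

Let $Q_t$ be the piece of $M_t$ that contains $\partial M_t$. The rest of $M_t$ consists of exteriors of non-trivial knots. There are three cases.
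\begin{itemize}
\item If $Q_t$ is Seifert fibered, then $F\cap Q_t$ consists of annuli, so $X_t$ is a cycle.
\item If $Q_t$ is hyperbolic, then $\Gamma_t$ is prime.
\item Otherwise $M_t=Q_t$ is an $I$-bundle. It is a product, because $S^3$ contains no closed non-orientable surface. So $\Gamma_t$ is a planar dipole.
\end{itemize}
Two cycles are never adjacent, since their fibrations would agree. To obtain (S1), insert an unknotted cycle of length $2$ between any two adjacent branch torsos, and on every real edge of a branch torso.

The uniqueness statements in Theorems~\ref{vertexsum} and~\ref{JSJ} give the inclusion $\subseteq$ in \eqref{formula}. The other inclusion holds because sums commute with signed isomorphisms.

Now take a sum as in the last sentence of the proposition, and consider the exterior $M$ of one part. The exterior of a knotted cycle consists of the exteriors of its prime summands and one piece that is Seifert fibered by meridians. For each kind of torso, the double of $M_t$ along $F\cap M_t$ is irreducible and has incompressible boundary. Hence the same holds for the double of $M$, and so the part has no cut sphere.

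Take the gluing annuli, together with the boundary tori and characteristic tori of all companions and prime summands. This family satisfies (1) and (2) of Theorem~\ref{JSJ}. It also satisfies (3). Indeed, a meridian is not a fiber in the exterior of a prime knot, and each gluing annulus has a Seifert fibered piece on one side and a hyperbolic piece or a dipole exterior on the other. So this family is $\tau$, and the sum is canonical.
\end{proof}

\section{The case where every edge is axial}

We first record the rigidity argument of \cite{FNPT} in the form we need.

\begin{lemma}\label{rigid}
Let $\Gamma$ be a prime embedding of $X$ with hyperbolic piece $Q$. Then $\Sym(\Gamma)$ acts linearly on an embedding $\Gamma_0$ of $X$, and preserves an unlink $E_0$ such that the exterior of $\Gamma_0\cup E_0$ is $Q$. If $\Gamma$ has no companions, then $\Gamma_0=\Gamma$.
\end{lemma}

\begin{proof}
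By Theorem~\ref{JSJ}, each homeomorphism of $(M,P)$ can be isotoped to preserve $Q$. The isometries of $Q$ obtained in this way form a finite group $\Phi$, which permutes the longitudes of the companions up to sign. Replace the companions by solid tori as in Lemma~\ref{reembed}. This gives $\Gamma_0$ and $E_0$.

The group $\Phi$ acts by Euclidean isometries on the cusp tori and cusp annuli. So it extends over the solid tori and the tubes by coning their geodesic meridians, and then over the vertex balls by coning. By Theorem~\ref{linear}, we may assume that this action is orthogonal. The natural map $\Phi\to\Sym(\Gamma)$ is onto. An element of its kernel lies in $\mathrm{SO}(4)$ and fixes $\Gamma_0$ pointwise. It is trivial because $\Gamma_0$ does not lie in a circle.
\end{proof}

\begin{proposition}\label{axial}
Let $\Gamma$ be a prime embedding of $X$. If all edges of $X$, with at most one exception, are axial for $\Sym(\Gamma)$, then $\Gamma$ has no companions.
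\end{proposition}

\begin{proof}
Identify $X$ with $\Gamma_0$, and let $H\leq\mathrm{SO}(4)$ be the orientation preserving subgroup of the action in Lemma~\ref{rigid}.

Suppose first that exactly one edge $e$ is not axial. Then $H$ acts freely on the two darts of $e$. Since $X$ has other edges, $H$ is generated by a half-turn that reverses $e$ and has all the other edges on its axis. Every vertex lies on one of these other edges, and so is fixed. Hence $e$ is a loop. Any vertex off $e$ would have valence at most $2$, so $X$ consists of $e$ and a second loop that fills the axis. This is impossible, since the midpoint of $e$ also lies on the axis. Thus every edge is axial.

Now suppose that $E_0\neq\emptyset$. By Theorem~\ref{loop}, the exterior of $E_0$ in $S^3$ has a compressing disk $D$ whose $H$-translates are equal or disjoint. Any element of $H$ that fixes a point of $D$ preserves $D$. The stabilizer of $D$ acts faithfully on $D$, and we may regard it as a subgroup of $\mathrm{O}(2)$.

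Let $x\in X\cap D$ be a point other than the center. Then only one rotation axis passes through $x$, and near $x$ it is a radius of $D$. Since all edges are axial and all valences are at least $3$, the graph $X$ contains a neighborhood of $x$ in this radius. So $X$ meets the radius, with the center removed, in a set that is both open and closed. Hence $X$ meets $\partial D$, which is false.

Therefore $X\cap D$ is empty or is the center. At most one axis through the center is transverse to $D$, so in the second case $D$ crosses the interior of an edge once. Thus $D\cap Q$ either compresses a torus cusp or is an essential annulus joining two different cusps. Neither can happen in a hyperbolic piece.
\end{proof}

\section{The case where some edge is not axial}

In this section $X$ is a connected graph with all valences at least $3$, and $H\leq\Aut^\pm(X)$ is a linear group for which some edge is not axial. We regard $H$ as a subgroup of $\mathrm{O}(4)$ and $X$ as an invariant graph in $S^3$. Our aim is to produce a prime embedding that is fixed by $H$ and has a companion.

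The pointwise stabilizer of a non-axial edge is trivial or is generated by a reflection. We call an edge \emph{active} if it is not axial and lies on a cycle.

\begin{lemma}\label{active}
There is an active edge. If $e$ is active and $a$ is axial, then some cycle contains $e$ but not $a$.
\end{lemma}

\begin{proof}
Suppose that every edge on a cycle is axial. Contract these edges to get a tree, whose center $o$ is fixed by $H$. Each leaf of this tree comes from a subgraph containing a cycle. A rotation about an edge of that cycle fixes the leaf and $o$, and hence fixes the path between them. These paths cover the tree. So every edge is axial, contrary to hypothesis.

If every cycle through $e$ contains $a$, then $e$ is a bridge of $X-a$ that separates the two ends of $a$. Such bridges are linearly ordered from one end to the other. So a rotation about $a$ fixes each of them pointwise, and $e$ is axial.
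\end{proof}

We will detect entanglement with a covering linkage invariant (compare \cite{HM}). Let $z\cup c\cup c'$ be a link whose pairwise linking numbers are zero. The double cover of $S^3$ branched along $z$ is a rational homology sphere. Let $\theta$ be its covering involution, choose lifts $\tilde c$ and $\tilde c'$, and put
\[
\lambda_z(c,c')=\bigl|\lk(\tilde c,\tilde c')-\lk(\tilde c,\theta\tilde c')\bigr|.
\]
This does not depend on the lifts or on the orientations of $c$ and $c'$. It vanishes in two situations.
\begin{enumerate}
\item[(V1)] A sphere that meets $z$ transversely in at most two points separates $c$ from $c'$. In this case the preimages of $c$ and $c'$ are separated by spheres.
\item[(V2)] A ball contains $z$ and misses $c\cup c'$. In this case the two terms are $\lk(c,c')=0$ and $0$.
\end{enumerate}

Next we describe a move on a link $E$ disjoint from $X$. Let $D^2\times[-1,1]$ be a cylinder that meets $X$ only in level $0$, and meets $E$ in two vertical segments belonging to distinct components $c$ and $c'$. Let $\delta=\alpha\times[-1,1]$ be a rectangle between these segments. A \emph{whirl} along $\alpha$ gives the two segments a full twist above level $0$ and the opposite full twist below it. This does not change the link type of $E$, and it is symmetric under reflection in level $0$.

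In the complement of a thin neighborhood $N(X)$, a whirl amounts to two crossing changes of opposite signs between $c$ and $c'$. Let $z\subset N(X)$ be a knot for which $\lambda_z(c,c')$ is defined. Each crossing change alters exactly one of the two terms of $\lambda_z(c,c')$. The two changes alter different terms precisely when $\lk(\partial\delta,z)$ is odd. Hence:
\begin{enumerate}
\item[(W)] If $\lambda_z(c,c')=0$ and $z$ crosses $\delta$ an odd number of times, then $\lambda_z(c,c')=2$ after the whirl. The whirl does not affect $\lambda_z$ for any other pair of components.
\end{enumerate}

\begin{lemma}\label{unlink}
There is a non-empty $H$-invariant unlink $E$, disjoint from $N(X)$, with the following properties.
\begin{enumerate}
\item If a knot in $N(X)$ runs exactly once along some non-axial edge, then every ball containing it meets $E$.
\item In the exterior of $X\cup E$, no sphere, and no disk or annulus with boundary in $F$, separates two components of $E$.
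\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: small circles.} The mirrors of the reflections in $H$ cut $S^3$ into chambers. If there are no reflections, the only chamber is $S^3$. Any two walls of a chamber meet in a $1$-dimensional \emph{ridge}. The reflections in the walls of one chamber generate a group that is transitive on chambers.

By a \emph{stratum} we mean either the set of points of a chamber with trivial stabilizer, or the set of points of a wall whose stabilizer is generated by the reflection in that wall. A stratum is obtained from an open chamber or an open wall by deleting a set of codimension at least $2$, so it is connected.

Choose a finite invariant set of \emph{sites} on the active edges, with at least one on each, so that each site $x$ lies in a stratum $O_x$. Beside each site place two small circles $c_x^+$ and $c_x^-$ that bound disks missing $X$. If $O_x$ lies in a wall, take them symmetric about that wall and perpendicular to it, on opposite sides of the edge. Do this so that $hc_x^\pm=c_{hx}^\pm$ for all $h\in H$.

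Choose also a finite invariant set of generic points of the strata and ridges, with at least one in each. About these points place small \emph{auxiliary circles}, equivariantly. At a point of a wall the circle is perpendicular to the wall, and at a point of a ridge it is a meridian of the ridge. Each auxiliary circle bounds a small disk that misses $X$ or crosses one axial edge once. By construction,
\begin{equation}\label{meet}
\text{any two strata in one closed chamber are met by a common auxiliary circle.}
\end{equation}
This includes the case where the two strata are equal. The circles $c_x^\pm$, together with those auxiliary circles that meet some $O_x$, form an invariant unlink.

\emph{Step 2: whirls.} Take one site $x$ from each orbit. We perform the following whirls one after another, each together with its $H$-translates. First whirl $c_x^+$ with $c_x^-$ along a short arc in $O_x$ that crosses $X$ only at $x$. Then, for each auxiliary circle $d$ that meets $O_x$, use Lemma~\ref{active} to choose a cycle $z$ through $x$ with $\lk(z,d)=0$. Whirl $d$ with one of $c_x^\pm$ along an arc $\alpha\subset O_x$ that crosses $z$ an odd number of times and whose translates are equal or disjoint.

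We check that $\alpha$ exists. If $O_x$ is $3$-dimensional, take an arc that crosses $X$ once, near $x$, and use general position in the quotient.

If $O_x$ is $2$-dimensional, it covers its image in $S^3/H$. In a surface, any path between distinct points is homotopic relative to its ends to an embedded arc, as one sees by dragging one end of a short arc along the path. So there is an arc from $d$ to a point near $x$ that embeds in the quotient. We take it transverse to the edges in the wall, and away from the finitely many other relevant points of $X$ and of the link. We finish it at whichever of $c_x^+$ and $c_x^-$ makes the number of crossings with $z$ odd. The cylinder is then taken symmetric about the wall, and thin enough that the current link meets it in just two vertical segments.

Let $E$ be the resulting invariant unlink. An element of $H$ that preserves one of the whirled pairs fixes $x$. It therefore fixes $O_x$ pointwise, and preserves the cylinder and every circle meeting $O_x$. It follows that each pair of components is whirled in at most one cylinder. All the relevant invariants were zero at the start, because $c_x^\pm$ bounded a disk missing everything else. So (W) gives $\lambda_z=2$ for every whirled pair and a suitable cycle $z$ of $X$.

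Moreover, (W) gives $\lambda_z(c_x^+,c_x^-)=2$ for every knot $z\subset N(X)$ that runs once along the edge through $x$. A non-axial edge that some knot runs along exactly once is not a bridge, so it is active. Hence (1) follows from (V2).

\emph{Step 3: the whirled pairs connect all components of $E$.} Consider the equivalence relation on sites generated by declaring $x\sim y$ when some auxiliary circle meets both $O_x$ and $O_y$. By \eqref{meet}, sites in the same closed chamber are equivalent. Let $r$ be the reflection in a wall of a closed chamber containing $x$. By \eqref{meet}, some auxiliary circle meets both $O_x$ and that wall. This circle is invariant under $r$, so $x\sim rx$. Thus the class of $x$ is invariant under a group that is transitive on chambers. So all sites are equivalent, which proves the claim.

\emph{Step 4: proof of (2).} By Step 3, a surface $Z$ violating (2) separates some whirled pair $c,c'$. Choose a cycle $z$ with $\lambda_z(c,c')\neq0$. It meets each $\partial N(v)$ in at most two points. If $Z$ has just one boundary circle on $\partial N(v)$, cap that circle with a disk of $\partial N(v)$ that meets $z$ at most once. If it has two, cap them with disjoint disks of $\partial N(v)$. We obtain a sphere that contradicts (V1).
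\end{proof}

\begin{proposition}\label{generic}
There is a graph $\widetilde X$ with an action of $H$, from which $X$ is obtained equivariantly by contracting an invariant forest, such that $H$ fixes a prime embedding of $\widetilde X$ with at least one companion.
\end{proposition}

\begin{proof}
Let $(M,P)$ be an invariant exterior of $X\cup E$, with $E$ as in Lemma~\ref{unlink}. By that lemma, a sphere in $M$ has all of $X\cup E$ on one side. So $M$ is irreducible.

Consider any invariant family of disjoint disks or annuli in $M$ whose boundary circles are essential in $F$. By Lemma~\ref{unlink}(2), each member has an \emph{outer side}, which contains no torus of $P$. Two outer sides cannot cover $M$, so they are nested or disjoint. Let $Y$ be a maximal outer side, cut off by the surface $Z$, and let $K\leq H$ be its stabilizer. The translates of $Y$ are equal or disjoint. So if $P_e\subset Y$, then every rotation about $e$ belongs to $K$.

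Let $V$ be the union of the one or two vertex balls that meet $Z$. Let $Y^+$ be the closure of the component of $S^3-(Z\cup V)$ on the side of $Y$. Then $Y^+\cap V$ is one disk, two disks, or an annulus. In the first two cases, attach to $Y^+$ a separate cone on each disk. In the last case, attach the ball $V$. In all cases we get a ball $\beta$ on which $K$ acts. Extending $X\cap Y^+$ to the cone points, or to the center of $V$, gives a $K$-invariant graph $X_\beta\subset\beta$. By placing the cones disjointly in $V$, we may regard $\beta$ as a ball in $S^3-E$, with $X_\beta\subset N(X)$.

We claim that $X_\beta$ is a forest. By Lemma~\ref{unlink}(1), a cycle in $X_\beta$ could contain only axial edges. It would therefore lie in the union of the rotation axes of $K$ in $\beta$. By Theorem~\ref{linear}, that union is a cone on a finite set, which contains no cycle.

Only the added vertices of $X_\beta$ can have valence less than $3$. Each disk of $Y^+\cap V$ meets $X$, because $\partial Z$ is essential. A forest with an edge has at least two leaves. It follows that $Z$ is an annulus, and that
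\begin{equation}\label{small}
\text{$X_\beta$ is a single edge, or $Y^+\cap V$ is an annulus and $X_\beta$ has no edges.}
\end{equation}
In particular, Theorem~\ref{loop} shows that $F$ is incompressible. Then $P$ is incompressible as well, and Theorem~\ref{JSJ} gives an invariant family $\tau$.

Now replace the components of $E$ by exteriors of the figure-eight knot, as in Lemma~\ref{reembed}. This knot is invertible and amphichiral, so each element of $H$ extends to a homeomorphism of the new exterior. Cut off the maximal outer sides of the annuli in $\tau$. By Lemma~\ref{cut}, what remains is the exterior of an embedding of a graph $\widetilde X$, and this embedding is fixed by $H$. By \eqref{small}, each annulus that we cut along either takes the place of an edge of $X$ or gives a new edge. The new edges form a forest because $F$ is planar, and contracting them gives $X$.

Let $Q$ be the piece of $\tau$ that contains the boundary of this exterior. We have removed only annuli from $F$, so $\chi(F\cap Q)=\chi(F)<0$, and $Q$ is not Seifert fibered. Since $E$ is non-empty and misses the outer sides, $Q$ has a torus boundary component, and so it is not $I$-fibered. Thus $Q$ is hyperbolic. Its boundary tori remain incompressible after the figure-eight exteriors are attached, so they bound companions.
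\end{proof}

\section{Realizability for all connected graphs}

\begin{proposition}\label{necessary}
For every embedding $\Gamma$ of $\gamma$, the group $G=\Sym(\Gamma)$ has a closed model.
\end{proposition}

\begin{proof}
Take the canonical decomposition of Proposition~\ref{canonical}, and declare the planar dipoles flexible. If $\Gamma_t$ is prime, then $G_t\leq\Sym(\Gamma_t)$ is linear by Lemma~\ref{rigid}. Declare $t$ generic if some edge is not axial for $G_t$. Otherwise $\Gamma_t$ has no companions, by Proposition~\ref{axial}. Then its exterior is hyperbolic, and $G_t$ acts linearly on $\Gamma_t$ itself. In this case declare $t$ axial, with $\Lambda_t=\Gamma_t$. This is a model for $G$.

An embedding of a cycle is unchanged by a rotation, since we can slide the vertices along the knot. A planar dipole is unchanged by any signed isomorphism. So a type preserving $g$ that satisfies (C1)--(C3) has $g\Gamma_t=\Gamma_{gt}$ for all $t$. By \eqref{formula}, it lies in $G$.
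\end{proof}

\begin{proposition}\label{sufficient}
If $G$ has a closed model, then $G=\Sym(\Gamma)$ for some embedding $\Gamma$ of $\gamma$.
\end{proposition}

\begin{proof}
Let $\D$ be the decomposition of the model. We make each of the following choices for one torso in each $G$-orbit, so that it is fixed by $G_t$, and transport it by $G$.

Give the flexible torsos their planar embeddings, and give the axial torsos the embeddings $\Lambda_t$. Replace each generic torso $X_t$ by the graph $\widetilde X_t$ and the prime embedding provided by Proposition~\ref{generic} for $H=G_t$. Pair each new edge of $\widetilde X_t$ with a new cycle of length $1$. Since the new edges form a forest, this gives a decomposition $\widetilde\D$ of $\gamma$ with $G\leq\Aut^\pm(\widetilde\D)$.

For a cycle $t$ of $\widetilde\D$, map $G_t$ to $\mathbb Z_2\times\mathbb Z_2$ by recording the sign and the effect on the orientation of the cycle. Each of the five subgroups of $\mathbb Z_2\times\mathbb Z_2$ is the symmetry type of some knot (see \cite{Liv}). By unique factorization, adding figure-eight summands does not change the symmetry type. So we can embed $X_t$ as a non-trivial knot whose symmetry type is exactly the image of $G_t$. We use different numbers of prime summands for different orbits.

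Let $\Gamma$ be the sum of all these embeddings $\Gamma_t$. By Proposition~\ref{canonical} this sum is canonical, so $G\leq\Sym(\Gamma)$ by \eqref{formula}.

Conversely, let $g\in\Sym(\Gamma)$. By \eqref{formula}, $g$ acts on $\widetilde\D$ and $g\Gamma_t=\Gamma_{gt}$ for all $t$. By our choice of knots, $g$ agrees up to rotation with an element of $G$ on each cycle. In particular, $g$ permutes the new cycles, and so it acts on $\D$. It preserves types, since the three types are embedded as planar dipoles, as prime graphs with companions, and as prime graphs without companions. Thus (C1) and (C3) hold, and it remains to prove (C2).

Root the tree of each splitting in $\widetilde\D$ at its center. If the center is an edge, use the end that is a cycle. Isomorphisms of splittings preserve roots. A rotation of a cycle that preserves the edge leading to its parent is trivial. Hence on each cycle that is not a root, $g$ agrees with an element of $G$.

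Let $u$ be a generic torso. It has at least two edges, so it has a child. An element of $G$ that agrees with $g$ on this child takes $u$ to $gu$. After multiplying $g$ by its inverse, we may assume that $gu=u$.

Call a pair consisting of a dart of $\widetilde X_u$ and a sign a \emph{flag}, provided that the edge of the dart leads to a child of $u$. Signed automorphisms act on flags by multiplying the signs. Let $H'$ be the group of all elements of $\Sym(\Gamma_u)$ that preserve each $G_u$-orbit of flags. It contains $G_u$. It also contains the restriction of $g$, because on each child of $u$ the element $g$ agrees with an element of $G$, and that element must fix $u$.

Suppose that $H'\neq G_u$. These two groups have the same orbits on flags, so every flag has a non-trivial stabilizer in $H'$. This says that every edge leading to a child is axial for $\Sym(\Gamma_u)$. At most one edge does not lead to a child. So $\Gamma_u$ has no companions by Proposition~\ref{axial}, contrary to our choice.

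Hence $H'=G_u$. So $g$ agrees with an element of $G$ on $\widetilde X_u$, and therefore on $X_u$. This proves (C2). Since the model is closed, $g\in G$.
\end{proof}

Together, Propositions~\ref{necessary} and~\ref{sufficient} prove Theorem~\ref{main}. The simplest models already give a form of the Subgroup Theorem of \cite{FMN} that allows cut vertices and reversal of orientation.

\begin{corollary}
Let $\gamma$ be connected, with all valences at least $3$. If $H\leq\Aut^\pm(\gamma)$ is linear and some edge is not axial for $H$, then every subgroup of $H$ equals $\Sym(\Gamma)$ for some embedding $\Gamma$ of $\gamma$.
\end{corollary}

\begin{proof}
Take $\gamma$ as a single generic torso, with a cycle of length $2$ on each edge. By (C2), this model is closed for every subgroup of $H$.
\end{proof}

\section{Deciding realizability}

The extension argument in the next proof is a version of the Edge Embedding Lemma of \cite{FMN2}.

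\begin{lemma}\label{test}
There is an algorithm that decides whether a group $H\leq\Aut^\pm(X)$ is linear. If every edge is axial, it also lists the embeddings on which $H$ acts linearly.
\end{lemma}

\begin{proof}
Subdivide $X$ so that no element of $H$ reverses an edge. Let $X_s$ be the subgraph of points with non-trivial stabilizer. A \emph{frame} consists of the following data.
\begin{itemize}
\item An oriented triangulated $3$-sphere with a faithful simplicial action of $H$, in which each element has the prescribed sign. We write $\Sigma$ for the set of points with non-trivial stabilizer.
\item An equivariant embedding of a subdivision of $X_s$ as a subcomplex.
\item For each component $Z$ of $X-X_s$, an equivariantly chosen component of $S^3-\Sigma$ whose closure contains the image of the frontier of $Z$.
\end{itemize}

A frame extends to an equivariant embedding of $X$. To see this, place one vertex and one edge from each orbit in $X-X_s$ in the chosen components. Put them in general position in the $3$-manifold $(S^3-\Sigma)/H$, and take their translates. So if a frame exists, then $H$ is linear by Theorem~\ref{linear}.

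Conversely, a linear action on an embedding gives a frame. We show that the triangulation can be taken of \emph{bounded} size, meaning bounded by a computable function of $X$ and $|H|$.

If there are no reflections, start with the boundary of the convex hull of the $H$-orbits of the coordinate vectors and their negatives, projected radially to $S^3$.

If there are reflections, the ridges and the part of $X$ in the mirrors form a graph of bounded size. It cuts the mirrors into planar surfaces of bounded complexity. Triangulate the quotients of these surfaces with boundedly many triangles, and lift. Each chamber is convex, so it is the cone on its boundary from a point fixed by its stabilizer. Coning gives an invariant triangulation of $S^3$.

In both cases, after a barycentric subdivision, $\Sigma$ is a subcomplex and $X_s$ lies in the $1$-skeleton. A bounded further subdivision makes $X_s$ a subcomplex.

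Since the $3$-sphere can be recognized \cite{Thompson}, we can list all frames up to this bound. This decides linearity. If every edge is axial, then $X=X_s$, so the frames in the list display all the required embeddings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
By Lemma~\ref{finite}, we can list the decompositions $\D$ of $\gamma$ and the subgroups $G$ of each $\Aut^\pm(\D)$. Lemma~\ref{test} tells us which torsos may be declared generic, and lists the candidates for the embeddings $\Lambda_t$. The exterior of a candidate is hyperbolic if and only if its double along $F$ is. By Thurston's theorem, this can be decided with normal surface theory \cite{JT}. So we can list all models for $G$.

Conditions (C1) and (C2) are finite checks, and (C3) is decidable by Theorem~\ref{vertexsum}. Hence we can decide whether a model is closed. By Theorem~\ref{main}, the groups that have a closed model form the required list.
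\end{proof}

\section{Conclusion}

Table~\ref{summary} summarizes the criterion. A group $G$ is the full symmetry group of an embedding of $\gamma$ exactly when it preserves a decomposition whose torsos satisfy the middle column, and it contains every type preserving signed automorphism $g$ of that decomposition that satisfies the last column.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|p{4.6cm}|p{4.6cm}|}\hline
Torso & Requirement & Condition on $g$\\ \hline
cycle & none & agrees with an element of $G$ up to rotation\\ \hline
flexible & $X_t$ is a dipole & none\\ \hline
generic & $G_t$ is linear and some edge is not axial & agrees with an element of $G$\\ \hline
axial & $\Lambda_t$ lies in the rotation axes of $G_t$ and has hyperbolic exterior & takes $\Lambda_t$ to $\Lambda_{gt}$\\ \hline
\end{tabular}
\end{center}
\caption{The four kinds of torso.}\label{summary}
\end{table}

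We make no claim that the algorithm is efficient. Also, we have used connectedness to ensure that every essential torus has the whole graph on one side. Disconnected graphs, which include links \cite{Liv}, are therefore not covered.

\begin{thebibliography}{99}

\bibitem{AFH} A. \'Alvarez, E. Flapan, M. Hunnell, J. Hutchens, E. Lawrence, P. Lewis, C. Price and R. Vanderpool, \emph{Topological symmetry groups of the generalized Petersen graphs}, arXiv:2402.08820.

\bibitem{BS} F. Bonahon and L. Siebenmann, \emph{The characteristic toric splitting of irreducible compact $3$-orbifolds}, Math. Ann. 278 (1987).

\bibitem{Budney} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006).

\bibitem{CFH} D. Chambers, E. Flapan, D. Heath, E. Lawrence, C. Thatcher and R. Vanderpool, \emph{Topological symmetry groups of the Petersen graph}, arXiv:1710.02168.

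\bibitem{CE} W. Cunningham and J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980).

\bibitem{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. 13 (2009).

\bibitem{EFM} D. Elzie, S. Fridhi, B. Mellor, D. Silva and R. Wilson, \emph{Topological symmetry groups of the Petersen graphs}, arXiv:2306.00214.

\bibitem{Flapan} E. Flapan, \emph{Rigidity of graph symmetries in the $3$-sphere}, J. Knot Theory Ramifications 4 (1995).

\bibitem{FL} E. Flapan and E. Lawrence, \emph{Topological symmetry groups of M\"obius ladders}, arXiv:1306.5483.

\bibitem{FMN} E. Flapan, B. Mellor and R. Naimi, \emph{Spatial graphs with local knots}, arXiv:1010.0479.

\bibitem{FMN2} E. Flapan, B. Mellor and R. Naimi, \emph{Complete graphs whose topological symmetry groups are polyhedral}, Algebr. Geom. Topol. 11 (2011).

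\bibitem{FMNY} E. Flapan, B. Mellor, R. Naimi and M. Yoshizawa, \emph{Classification of topological symmetry groups of $K_n$}, arXiv:1205.1560.

\bibitem{FNPT} E. Flapan, R. Naimi, J. Pommersheim and H. Tamvakis, \emph{Topological symmetry groups of graphs embedded in the $3$-sphere}, Comment. Math. Helv. 80 (2005).

\bibitem{FY} E. Flapan and S. Yu, \emph{Symmetries of spatial graphs in $3$-manifolds}, Fund. Math. 255 (2021).

\bibitem{FMQS} S. Friedl, L. Munser, J. P. Quintanilha and Y. Santos Rego, \emph{Canonical decompositions and algorithmic recognition of spatial graphs}, arXiv:2105.06905.

\bibitem{HM} R. Hartley and K. Murasugi, \emph{Covering linkage invariants}, Canad. J. Math. 29 (1977).

\bibitem{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. 220 (1979).

\bibitem{JT} W. Jaco and J. Tollefson, \emph{Algorithms for the complete decomposition of a closed $3$-manifold}, Illinois J. Math. 39 (1995).

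\bibitem{Jo} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Lange} C. Lange, \emph{Equivariant smoothing of piecewise linear manifolds}, Math. Proc. Cambridge Philos. Soc. 164 (2018).

\bibitem{Liv} C. Livingston, \emph{Intrinsic symmetry groups of links}, arXiv:2110.03502.

\bibitem{MS} W. Meeks and P. Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. 86 (1986).

\bibitem{MY} W. Meeks and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981).

\bibitem{Myers} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. 49 (1993).

\bibitem{Simon} J. Simon, \emph{Topological chirality of certain molecules}, Topology 25 (1986).

\bibitem{Thompson} A. Thompson, \emph{Thin position and the recognition problem for $S^3$}, Math. Res. Lett. 1 (1994).

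\bibitem{Th} W. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\end{thebibliography}

\end{document}
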